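\documentclass[leqno,12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{The Commutator Width of Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be any directed graph and $K$ any commutative ring. We prove that every element of the commutator subspace $[L_K(E),L_K(E)]$ of the Leavitt path algebra $L_K(E)$ is a sum of two commutators. This is best possible over every nonzero $K$, already for a graph with two vertices. When $K$ is a field and $L_K(E)$ is simple, we show that every element of the commutator subspace is a single commutator, except for the nonzero scalars in characteristic zero.

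\medskip
\noindent
\emph{Keywords:} Leavitt path algebra, commutator width, purely infinite simple ring

\noindent
\emph{2020 MSC numbers:} 16S88, 16W10, 17B60.
\end{abstract}

\section{Introduction}

Leavitt path algebras, introduced in~\cite{AP} and~\cite{AMP}, include the matrix algebras over a field and the classical Leavitt algebras. Their commutator subspaces are well understood as vector spaces. Extending joint work with Abrams~\cite{AM}, Mesyan~\cite[Theorem 15]{M} gave explicit conditions for an element of $L_K(E)$ to lie in $[L_K(E),L_K(E)]$, for any field $K$ and graph $E$. He then classified the algebras with $L_K(E)=[L_K(E),L_K(E)]$. Later work includes the computation of the Hochschild homology in the row-finite case~\cite{AC}, and the classification of the Leavitt path algebras all of whose Lie ideals are ideals~\cite{Kh}.

These results do not bound the number of commutators needed to write an element. The model for Mesyan's theorem does: by Shoda~\cite{Sh} and Albert and Muckenhoupt~\cite{AlM}, a matrix of trace zero over a field is a \emph{single} commutator. The same holds over principal ideal rings~\cite{St}, and over an arbitrary ring two commutators suffice for matrices of trace zero~\cite{MRings} (see also~\cite{RR}). In general there need not be any bound, even for simple algebras~\cite{Rob}; see~\cite[Section 4.3]{BM} for a survey. For a finite graph one easily gets a bound that grows with the number of vertices and edges (Lemma~\ref{generators}), but we know of no earlier bound independent of the graph.

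In Theorem~\ref{two} we show that every element of $[L_K(E),L_K(E)]$ is a sum of two commutators, for every graph $E$ and every commutative ring $K$. Thus, over a field, Mesyan's conditions characterize the sums of two commutators.

It is natural to hope for one commutator instead of two. In characteristic zero this fails for a known reason: Bilich, Hazrat, and Nam~\cite{BHN} deduced from the Wintner--Wielandt theorem that the identity of a Leavitt path algebra is never a commutator, although it can be a sum of commutators. That obstruction disappears in positive characteristic. In Theorem~\ref{rankthm} we give a different one, a lower bound on the rank of a commutator, which is valid over every field. It shows that the bound two is attained over every nonzero $K$ (Corollary~\ref{sharp}).

In the last section we prove that for simple Leavitt path algebras the scalars are the only exceptions (Theorem~\ref{simple}). The main step is that in any unital purely infinite simple ring, a noncentral sum of commutators is a single commutator (Theorem~\ref{pis}). This is an algebraic form of the theorem of Brown and Pearcy~\cite{BP}. The closest earlier result is the case of $C^*$-algebras, due to Cui and Ma~\cite[Theorem 1.2]{CM}. Their proof uses spectral theory and Pop's two-commutator theorem~\cite{Pop}, neither of which is available here. We do not obtain a description of the single commutators in an arbitrary nonsimple Leavitt path algebra.

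\section{Definitions and Notation}

Throughout, $K$ is a commutative unital ring, and is a field only where we say so. For an associative $K$-algebra $R$ and $a,b\in R$, we write $[a,b]=ab-ba$ and $[a,R]=\{[a,y]\mid y\in R\}$. The set of finite sums of commutators is denoted by $[R,R]$. The \emph{commutator width} of $R$ is the least $n$ such that every element of $[R,R]$ is a sum of $n$ commutators. We write $E_{ij}$ for matrix units and $\tr$ for the sum of the diagonal entries of a matrix. For a unital ring $S$, a matrix lies in $[\M_n(S),\M_n(S)]$ if and only if its trace lies in $[S,S]$ (see~\cite[Corollary 17]{MRings}).

\subsection{Graphs}

A \emph{graph} $E$ has a vertex set $E^0$, an edge set $E^1$, and source and range maps $s,r:E^1\to E^0$. A vertex is a \emph{sink} if it emits no edges, and is \emph{regular} if it emits a finite nonzero number of them. A \emph{path} is a vertex, or a sequence $e_1\cdots e_n$ of edges with $r(e_i)=s(e_{i+1})$. A path $p$ is a \emph{prefix} of $q$ if $q=pp'$ for some path $p'$. Two paths are \emph{incomparable} if neither is a prefix of the other. A \emph{cycle} is a path $e_1\cdots e_n$, with $n\geq 1$ and $r(e_n)=s(e_1)$, whose edges have distinct sources. An \emph{exit} of a cycle is an edge that is not on the cycle but whose source is.

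For a regular vertex $v$, let $B_v=\sum_{s(e)=v}\epsilon_{r(e)}-\epsilon_v$, where $\{\epsilon_u\}$ is the standard basis of $\Z^{(E^0)}$. For other vertices let $B_v=0$.

\subsection{Path Algebras}

\begin{definition}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to $s(e)e=e=er(e)$, $r(e)e^*=e^*=e^*s(e)$, and

(CK1) $e^*e=r(e)$, and $e^*f=0$ for distinct $e,f\in E^1$,

(CK2) $v=\sum_{s(e)=v}ee^*$ for each regular $v\in E^0$. \hfill $\Box$
\end{definition}

This algebra has a $K$-linear involution $*$, and is spanned by the elements $pq^*$, where $p,q$ are paths with $r(p)=r(q)$. We have $p^*p=r(p)$, and $p^*q=0$ if $p$ and $q$ are incomparable. Our general reference is~\cite{AAS}.

\begin{definition}
Let $E$ be finite. A \emph{partition} is a finite set $P$ of pairwise incomparable paths with $\sum_{p\in P}pp^*=1$. To \emph{expand} a member $p$ of $P$ whose range is not a sink is to replace it by the paths $pe$ with $s(e)=r(p)$. \hfill $\Box$
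\end{definition}

The set $E^0$ is a partition, and by (CK2), expanding a member of a partition gives another partition.

\section{Sums of Two Commutators}

This section contains the proof of the main theorem. We start with three facts about general algebras. The first two are standard, and the third adapts the two-commutator argument of~\cite{MRings} to matrices whose rows have unequal sizes.

\begin{lemma}\label{generators}
If a set $G$ generates a $K$-algebra $R$, then $[R,R]=\sum_{x\in G}[x,R]$.
\end{lemma}

\begin{proof}
Apply the identity $[xy,z]=[x,yz]+[y,zx]$ repeatedly.
\end{proof}

\begin{lemma}\label{sylvester}
Let $e_1,\dots,e_n$ be orthogonal idempotents with sum $1$ in a $K$-algebra $R$, and let $a=a_1+\dots+a_n$, where $a_i\in e_iRe_i$. Suppose that $\phi_i(a_i)=0$ in $e_iRe_i$, for some pairwise comaximal $\phi_1,\dots,\phi_n\in K[X]$. Then $e_iRe_j\subseteq[a,R]$ whenever $i\neq j$.
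\end{lemma}

\begin{proof}
Make $e_iRe_j$ a module over $K[X,Y]/(\phi_i(X),\phi_j(Y))$, with $X$ acting by $a_i$ on the left and $Y$ by $a_j$ on the right. Then $X-Y$ acts as $[a,\cdot\,]$. It is a unit, since factoring it out leaves $K[X]/(\phi_i,\phi_j)=0$.
\end{proof}

\begin{lemma}\label{staircase}
Let $1=f_1,f_2,\dots,f_n$ be idempotents in a unital ring $S$, with $f_if_j=f_jf_i=f_j$ for $i\leq j$. Let $R$ be the ring of $n\times n$ matrices whose $(i,j)$ entry lies in $f_iSf_j$, and let $J=\sum_{i<n}f_{i+1}E_{i,i+1}$. Suppose that $b\in R$ satisfies $(1-E_{11})RE_{11}\subseteq[b,R]$. Then every $z\in R$ with $\tr z\in\tr[b,R]$ lies in $[J,R]+[b,R]$.
\end{lemma}

\begin{proof}
After subtracting an element of $[b,R]$, we may assume that $\tr z=0$. If $j\geq2$ and $y\in f_iSf_j$, then $yE_{i,j-1}\in R$, and
$$[J,yE_{i,j-1}]=yE_{i-1,j-1}-yE_{ij},$$
where the first term is omitted if $i=1$. These matrices have trace zero. Using them to clear columns $n,\dots,2$ in turn, we see that $z$ is congruent modulo $[J,R]$ to a matrix of trace zero supported in the first column. Such a matrix lies in $(1-E_{11})RE_{11}$.
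\end{proof}

Next we reduce to finite graphs, by a well-known construction (compare~\cite[Sections 1.5 and 1.6]{AAS}).

\begin{lemma}\label{finite}
Every finite subset of $L_K(E)$ lies in the image of a $K$-algebra homomorphism $L_K(F)\to L_K(E)$, for some finite graph $F$. If no cycle of $E$ has an exit, then $F$ can be chosen with the same property.
\end{lemma}

\begin{proof}
Choose a finite subgraph $G$ containing the vertices and edges needed to write the given elements. Enlarge it so that if a regular vertex of $E$ emits an edge of $G$, then all its edges are in $G$. Let $Y$ be the set of vertices that emit an edge of $G$ and infinitely many edges of $E$. Put $\eta_v=v-\sum_{e\in G^1,\,s(e)=v}ee^*$ for $v\in Y$, and $\eta_v=0$ otherwise.

Form $F$ by adding to $G$ a sink $v'$ for each $v\in Y$, and an edge $e'$ from $s(e)$ to $r(e)'$ for each $e\in G^1$ with $r(e)\in Y$. Each $\eta_v$ is an idempotent in $vL_K(E)v$, and $\eta_ve=0$ for $e\in G^1$. So the assignments
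$$v\mapsto v-\eta_v,\qquad v'\mapsto\eta_v,\qquad e\mapsto e-e\eta_{r(e)},\qquad e'\mapsto e\eta_{r(e)},$$
together with their adjoints, respect the defining relations of $L_K(F)$. The image contains $v$, $e$, and $e^*$ for all $v\in G^0$ and $e\in G^1$. Finally, if no cycle of $E$ has an exit, then no vertex on a cycle is in $Y$, and so the construction creates no exits.
\end{proof}

Until the proof of Theorem~\ref{two} is complete, $E$ is a finite graph and $L=L_K(E)$. We shall split $L$ into a part that contains arbitrarily large matrix rings, and a part that consists of matrices of bounded size over sinks and disjoint cycles.

Let $H$ be the set of vertices that can be reached by a path from the range of an exit of some cycle. A path that enters $H$ stays in $H$. The cycles outside $H$ are pairwise disjoint (up to rotation), since otherwise one of them would contain an exit of another. Let $U$ consist of the sinks outside $H$, together with one vertex from each cycle outside $H$.

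For $u\in U$ on a cycle, let $c_u$ be that cycle, based at $u$. Let $Q_u$ be the set of paths $\gamma e$, where $\gamma$ is a proper prefix of $c_u$ and $e$ is an exit of $c_u$. For a sink $u\in U$, let $c_u=u$ and $Q_u=\emptyset$. In both cases put
$$\delta_u=\sum_{q\in Q_u}qq^*=u-c_uc_u^*,\qquad\sigma_u=\sum_{q\in Q_u}r(q).$$
We have $c_u^*q=0=q^*c_u$ for $q\in Q_u$. A path starting at $u$ either stays on $c_u$, or has the form $c_u^jq\alpha$ with $q\in Q_u$ and $\alpha$ a path in $H$.

Starting from $E^0$, keep expanding the paths whose ranges lie outside $U\cup H$. This process stops, since every cycle meets $U\cup H$. The resulting partition $P_0$ consists of the paths that meet $U\cup H$ at their last vertex and nowhere earlier. For $m\geq1$, let $P_m$ be the partition obtained by replacing each $p\in P_0$ having $r(p)=u\in U$ with the paths
$$pc_u^m\qquad\text{and}\qquad pc_u^jq\quad(0\leq j<m,\ q\in Q_u).$$

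Let $S=(\sum_{v\in H}v)L(\sum_{v\in H}v)$. This algebra is generated by the finitely many $v$, $e$, $e^*$ with $v,s(e)\in H$. For $z\in L$ and $u\in U$, define
$$\tau_{u,m}(z)=\sum_{p\in P_m,\ r(p)=u}p^*zp\in uLu,\qquad\rho_m(z)=\sum_{p\in P_m,\ r(p)\in H}p^*zp\in S.$$

\begin{lemma}\label{stabilize}
Let $u,u'\in U$ and $y\in uLu'$. For all large $m$, the element $(c_u^*)^myc_{u'}^m$ is independent of $m$. It is $0$ if $u\neq u'$, and is a linear combination of $u$ and powers of $c_u$ and $c_u^*$ if $u=u'$.
\end{lemma}

\begin{proof}
We may assume that $y=\alpha\beta^*$, for paths $\alpha,\beta$ with the same range. If this range is in $H$, then $(c_u^*)^m\alpha=0$ for large $m$. Otherwise it lies on both $c_u$ and $c_{u'}$, and so $u=u'$. Then $\alpha=c_u^i\gamma$ and $\beta=c_u^j\gamma$ for some prefix $\gamma$ of $c_u$. For $m>i,j$ we get $(c_u^*)^myc_u^m=(c_u^*)^{m-i}c_u^{m-j}$, which is $c_u^{i-j}$ or $(c_u^*)^{j-i}$.
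\end{proof}

\begin{lemma}\label{traces}
Let $z\in[L,L]$. For all large $m$, we have $\tau_{u,m}(z)=0$ for each $u\in U$, and $\rho_m(z)\in[S,S]+\sum_{u\in U}K\sigma_u$.
\end{lemma}

\begin{proof}
Let $L'=(\sum_{v\in U\cup H}v)L(\sum_{v\in U\cup H}v)$ and $T(z)=\sum_{p\in P_0}p^*zp$. For $x,y\in L$,
$$T([x,y])=\sum_{p,p'\in P_0}[p^*xp',(p')^*yp]\in[L',L'].$$
For $z\in L'$ the definitions give
$$\tau_{u,m}(z)=(c_u^*)^mzc_u^m,\qquad\rho_m(z)=\sum_{v\in H}vzv+\sum_{u\in U}\sum_{j<m}\sum_{q\in Q_u}q^*(c_u^*)^jzc_u^jq.$$
It follows that both maps take the same value on any $z\in L$ as on $T(z)$. So we may assume that $z\in[L',L']$.

The algebra $L'$ is generated by the generators of $S$ and the elements $u,c_u,c_u^*,q,q^*$ ($u\in U$, $q\in Q_u$). Indeed, consider a monomial $\alpha\beta^*\in L'$. If $r(\alpha)\in H$, then it is a product of these elements. Otherwise it has the form $c_u^i\gamma\gamma^*(c_u^*)^j$ with $\gamma$ a prefix of $c_u$, and $\gamma\gamma^*$ is the sum of $c_uc_u^*$ and some of the $qq^*$.

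By Lemma~\ref{generators}, it suffices to treat $z=[x,y]$, where $x$ is one of these generators and $y\in L'$. Since $\tau_{u,m}$ and $\rho_m$ commute with the involution, we may omit $x=c_u^*$ and $x=q^*$. Let $w,w'$ be the vertices with $x\in wLw'$. The two maps depend only on $\sum_{v\in E^0}vzv=[x,w'yw]$, so we may assume that $y\in w'Lw$.

If $x=u\in U$, then $z=0$. If $x\in S$, then each $\tau_{u,m}(z)$ is $0$, and $\rho_m(z)=z\in[S,S]$. If $x=q\in Q_u$, then each $\tau_{u',m}(z)$ is $0$, and $\rho_m(z)=q^*(qy)q-yq=0$.

Finally, suppose that $x=c_u$ is a cycle, and put $y_j=(c_u^*)^j(yc_u)c_u^j$. Then $(c_u^*)^jzc_u^j=y_{j-1}-y_j$ for $j\geq1$, and $q^*zq=-q^*y_0q$ for $q\in Q_u$. Hence
$$\tau_{u,m}(z)=y_{m-1}-y_m,\qquad\rho_m(z)=-\sum_{q\in Q_u}q^*y_{m-1}q,$$
and $\tau_{u',m}(z)=0$ for $u'\neq u$. By Lemma~\ref{stabilize} and $c_u^*q=0=q^*c_u$, for large $m$ the first element is $0$ and the second lies in $K\sigma_u$.
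\end{proof}

\begin{lemma}\label{room}
Let $N\geq1$. For all large $m$ there is a partition $P$, obtained from $P_m$ by expanding only paths with range in $H$, in which each $v\in H$ is the range of at least $N$ paths. Moreover, for all $z\in L$,
$$\sum_{p\in P,\ r(p)\in H}p^*zp\equiv\rho_m(z)\pmod{[S,S]}.$$
\end{lemma}

\begin{proof}
For each $v\in H$ choose a cycle $d_v$, an exit $e_v$ of it with $s(e_v)=s(d_v)$, and a path $\alpha_v$ from $r(e_v)$ to $v$. For each $v$ select $N$ paths of the form $d_v^je_v\alpha_v$, in such a way that all $N|H|$ exponents $j$ are positive and distinct. The selected paths are pairwise incomparable, because distinct cycles are incomparable, and $d_v^je_v$ is incomparable with $d_v^{j'}$ for $j'>j$.

For large $m$, each selected path has a prefix in $P_m$ with range in $H$. Keep expanding those members of the partition that are proper prefixes of selected paths. This ends in a partition $P$ containing all the selected paths. Each expansion replaces a term $y=p^*zp\in S$ of the sum by $\sum_{s(e)=r(p)}e^*ye=y+\sum_{s(e)=r(p)}[e^*,ye]$, which gives the last claim.
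\end{proof}

We can now assemble these pieces.

\begin{theorem}\label{two}
Let $K$ be a commutative unital ring, and let $E$ be any graph. Then every element of $[L_K(E),L_K(E)]$ is a sum of two commutators.
\end{theorem}

\begin{proof}
By Lemma~\ref{finite}, we may assume that $E$ is finite. Let $z\in[L,L]$, let $x_1,\dots,x_k$ generate $S$, and put $N=2k+1$. For $m\geq 1$ define
$$g_u=\sum_{p\in P_m,\ r(p)=u}pp^*\quad(u\in U),\qquad g=\sum_{u\in U}g_u,\qquad h=1-g.$$
Fix $m$ so large that the conclusions of Lemmas~\ref{traces} and~\ref{room} hold, and that $g_uzg_{u'}=0$ for $u\neq u'$. The last condition can be met by Lemma~\ref{stabilize}.

\emph{Step 1: correcting the traces.} Choose $\lambda_u\in K$ with $\rho_m(z)+\sum_u\lambda_u\sigma_u\in[S,S]$. Put
$$\mu_u=c_u^m\delta_u(c_u^*)^{m-1},\qquad b_0=\sum_u\mu_u\in gLh,\qquad d_0=\sum_u\lambda_u\mu_u^*\in hLg.$$
Let
$$z'=z-[b_0,d_0]=z-\sum_u\lambda_u\big(c_u^m\delta_u(c_u^*)^m-c_u^{m-1}\delta_u(c_u^*)^{m-1}\big).$$
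Then $g_uz'g_{u'}=0$ for $u\neq u'$, and
$$\tau_{u,m}(z')=-\lambda_u\delta_u=[c_u,\lambda_uc_u^*],\qquad\rho_m(z')=\rho_m(z)+\sum_u\lambda_u\sigma_u\in[S,S].$$

\emph{Step 2: the corners $g_uLg_u$.} Send $y\in g_uLg_u$ to the matrix $(p^*yp')$, where $p,p'$ run over the members of $P_m$ with range $u$. This identifies $g_uLg_u$ with a full matrix ring over $uLu$, and $g_uz'g_u$ has trace $\tau_{u,m}(z')$. Let $b_u=c_uE_{11}$. For $i\geq2$ and $y\in uLu$ we have $yE_{i1}=[b_u,-yc_u^*E_{i1}]$. Also, $\tr[b_u,\lambda_uc_u^*E_{11}]=\tau_{u,m}(z')$. So Lemma~\ref{staircase} gives
$$g_uz'g_u=[J_u,y_u]+[b_u,d_u],$$
where all four elements lie in $g_uLg_u$ and $J_u$ is nilpotent.

\emph{Step 3: the corner $hLh$.} If $H$ is empty, then $h=0$ and there is nothing to do. Otherwise let $P$ be as in Lemma~\ref{room}, and list its members with range $v\in H$ as $p_{v,1},\dots,p_{v,n_v}$. Put
$$w_i=\sum_{v:\ n_v\geq i}p_{v,i},\qquad f_i=\sum_{v:\ n_v\geq i}v\qquad(1\leq i\leq\max_vn_v).$$
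Then $w_i^*w_i=f_i$, $w_i^*w_j=0$ for $i\neq j$, and $\sum_iw_iw_i^*=h$. Hence $y\mapsto(w_i^*yw_j)$ identifies $hLh$ with a ring of the kind in Lemma~\ref{staircase}, and $f_1=\dots=f_N$ is the identity of $S$.

The trace of $hz'h$ is $\sum_iw_i^*z'w_i$. It differs from $\sum_{p\in P,\,r(p)\in H}p^*z'p$ by terms $y\in vSv'$ with $v\neq v'$, and each such term equals $[v,y]$. By Lemma~\ref{room} and Step 1, this trace lies in $[S,S]$. So by Lemma~\ref{generators}, it equals $\sum_{i=1}^k[x_i,t_i]$ for some $t_i\in S$. Let
$$b_h=E_{11}+\sum_{i=1}^kx_iE_{2i,2i+1}.$$
Then $\tr[b_h,\sum_it_iE_{2i+1,2i}]=\sum_i[x_i,t_i]$. Since $b_h-E_{11}$ has square zero, Lemma~\ref{sylvester}, with the polynomials $X-1$ and $X^2$, shows that $b_h$ satisfies the hypothesis of Lemma~\ref{staircase}. Therefore
$$hz'h=[J_h,y_h]+[b_h,d_h],$$
where all four elements lie in $hLh$ and $J_h$ is nilpotent.

\emph{Step 4: the remaining entries.} Let $a=\sum_uJ_u+h+J_h$. Let $y'=y_h+\sum_uy_u$, and define $b'$ and $d'$ in the same way. By Steps 2 and 3, $gz'g+hz'h=[a,y']+[b',d']$. Since $[b_0,d']$ and $[b',d_0]$ lie in $gLh+hLg$, it follows that
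$$z-[a,y']-[b_0+b',d_0+d']\in gLh+hLg.$$
The two diagonal blocks of $a$ are annihilated by a power of $X$ and a power of $X-1$, respectively. So $gLh+hLg\subseteq[a,L]$, by Lemma~\ref{sylvester}. Thus $z\in[a,L]+[b_0+b',L]$.
\end{proof}

When there are no exits, known results about matrices give a better bound.

\begin{corollary}\label{noexit}
Let $K$ be a field, and suppose that no cycle of $E$ has an exit. Then every element of $[L_K(E),L_K(E)]$ is a commutator. In particular, if $L_K(E)=[L_K(E),L_K(E)]$, then every element of $L_K(E)$ is a commutator.
\end{corollary}

\begin{proof}
By Lemma~\ref{finite}, we may assume that $E$ is finite. Then $H=\emptyset$, and $P_0$ identifies $L$ with a direct sum of full matrix rings over the rings $uLu$ ($u\in U$), each of which is $K$ or $K[X,X^{-1}]$. By Stasinski's theorem~\cite{St}, a matrix of trace zero over a principal ideal ring is a commutator. For the last claim, the hypothesis forces $E$ to be acyclic, by~\cite[Proposition 17]{M}.
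\end{proof}

\section{Elements That Are Not Commutators}

Our next aim is to show that Theorem~\ref{two} cannot be improved over any nonzero $K$. Let $E_n$ be the graph with two vertices $v$ and $w$, a loop $c$ at $v$, and edges $e_1,\dots,e_n$ from $v$ to $w$. For now let $K$ be a field, and let $L=L_K(E_n)$.

The left ideal $Lw$ has a basis $\mathcal B$ consisting of $w$ and the paths $c^je_i$ ($j\geq0$). In this basis, $L$ acts by matrices with finitely many nonzero entries in each row and column. The ideal $I=LwL$ is spanned by the elements $pq^*$ ($p,q\in\mathcal B$), which act as matrix units. So each element of $I$ has a rank and a trace. Since $cc^*\equiv v\pmod I$, each $a\in L$ satisfies
$$a\equiv f_0v+\sum_{m>0}\big(f_m(c^*)^m+f_{-m}c^m\big)\pmod I$$
for a Laurent polynomial $f=\sum_mf_mX^m$, which we call the \emph{symbol} of $a$. In particular, $[L,L]\subseteq I$.

Let $\res$ denote the coefficient of $X^{-1}$. The following formula is an instance of Tate's description of residues as traces~\cite{Tate}.

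\begin{lemma}\label{residue}
If $a,b\in L$ have symbols $f,g$, then $\tr[a,b]=n\res(f'g)$.
\end{lemma}

\begin{proof}
Elements of $[I,L]$ have trace zero. For $m,l>0$, the matrix of $[(c^*)^m,c^l]$ has zero diagonal if $m\neq l$, while $[(c^*)^m,c^m]=v-c^m(c^*)^m$ has trace $nm$. Hence $\tr[a,b]=n\sum_{m\in\Z}mf_mg_{-m}$.
\end{proof}

\begin{lemma}\label{luroth}
Let $K$ be algebraically closed, and let $f,g\in K[X,X^{-1}]$. Suppose that $\res(f'g)\neq0$, and that $f$ has terms of both positive and negative degree. Then $K(f,g)=K(X^\ell)$ for some $\ell\geq1$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $K(f,g)=K(y)$ for some $y\in K(X)$. Write $f=F(y)$ and $g=G(y)$, and view all these functions as maps of the projective line. The poles of $f$ are exactly $0$ and $\infty$. We are free to compose $y$ with a M\"obius transformation.

Suppose that $y(0)=y(\infty)$, and normalize this value to be $\infty$. Every finite value of $y$ is then taken at a point of $K\setminus\{0\}$, where $f$ and $g$ are finite. So $F$ and $G$ are polynomials. Poles of $y$ are then poles of $f$, and hence $y$ is a Laurent polynomial. Now $f'g$ is a linear combination of terms $y^iy'$ with $i\geq0$. But $\res(y^iy')=0$: this is an identity with integer coefficients in the coefficients of $y$, and it holds in characteristic zero because $y^iy'$ is a derivative. This contradicts $\res(f'g)\neq0$.

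So we may normalize $y(0)=0$ and $y(\infty)=\infty$. Then $F$ has poles at $0$ and $\infty$, and therefore $y$ has no zeros or poles in $K\setminus\{0\}$. Thus $y$ is a scalar multiple of $X^\ell$, for some $\ell\geq 1$.
\end{proof}

\begin{theorem}\label{rankthm}
Let $K$ be a field, and let $a,b\in L_K(E_n)$. If $\tr[a,b]\neq0$, then $\rank[a,b]\geq n$.
\end{theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $f,g$ be the symbols of $a,b$. By Lemma~\ref{residue}, $f_mg_{-m}\neq0$ for some $m\neq0$. After adding a suitable multiple of $b$ to $a$, which does not change $[a,b]$, we may assume that $f$ has highest degree $d>0$ and lowest degree $-d'<0$. We still have $\res(f'g)\neq0$, by Lemma~\ref{residue}. So $f'\neq0$, and $K(f,g)=K(X^\ell)$ by Lemma~\ref{luroth}.

Let $x$ be an indeterminate, let $\Omega$ be an algebraic closure of $K(x)$, and put $t=f(x)$. The equation $f(\xi)=t$ has $d+d'$ roots in $\Omega$. They are transcendental over $K$, and hence simple, since $f'\neq0$.

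Call a non-archimedean absolute value on $\Omega$ \emph{admissible} if it is trivial on $K$ and $|x|\neq1$. There is an admissible absolute value with $|x|>1$, and another with $|x|<1$. For any admissible absolute value we have $|t|>1$. The Newton polygon of $X^{d'}(f(X)-t)$ then shows that $d$ of the roots satisfy $|\xi|>1$, and the other $d'$ satisfy $|\xi|<1$.

The matrices of $L$ act on the space $\Omega^{\mathcal B}$ of all column vectors. Write such a vector as $k=(k_w,k_0,k_1,\dots)$, where $k_j\in\Omega^n$ lists the coordinates at $c^je_1,\dots,c^je_n$. For all $j$ beyond a bound depending only on $a$,
\begin{equation}\label{toeplitz}
(ak)_j=\sum_mf_mk_{j+m},
\end{equation}
and similarly for $b$. Let $V=\{k\in\Omega^{\mathcal B}\mid ak=tk\}$. Each $k\in V$ eventually satisfies a linear recurrence whose characteristic roots are the $\xi$. So there are unique linear maps $A_\xi:V\to\Omega^n$ such that
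$$k_j=\sum_\xi\xi^jA_\xi(k)\qquad\text{for all large }j.$$
For every admissible absolute value, the following holds:
\begin{equation}\label{bounded}
\text{if $k\in V$ and $A_\xi(k)=0$ whenever $|\xi|>1$, then $k=0$.}
\end{equation}
Indeed, the absolute values of the coordinates of such a $k$ have a finite supremum $M$. Since $a$ has entries in $K$, the equation $ak=tk$ gives $|t|M\leq M$, and so $M=0$.

Next, $\dim V\geq nd$. To see this, take $j_0$ large. The equations $ak=tk$ in the positions $w,0,\dots,j_0$ involve only $k_w,k_0,\dots,k_{j_0+d}$, so there are $nd$ more unknowns than equations. By~\eqref{toeplitz}, the remaining equations determine $k_{j_0+d+1},k_{j_0+d+2},\dots$ recursively.

Apply~\eqref{bounded} with an absolute value for which $|x|>1$. It shows that $(A_\xi)_{|\xi|>1}:V\to(\Omega^n)^d$ is injective, and hence bijective. In particular, $A_x$ is surjective, and $\dim\ker A_x=\dim V-n$.

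Let $V_1=\{k\in V\mid[a,b]k=0\}$, so that $\dim V_1\geq\dim V-\rank[a,b]$. For $k\in V_1$ we have $bk\in V$ and $A_\xi(bk)=g(\xi)A_\xi(k)$. Therefore $b-g(x)$ maps $V_1$ into $\ker A_x$. It remains to show that this map is injective, for then $\dim V-\rank[a,b]\leq\dim V-n$.

Suppose that $k\in V_1$ and $bk=g(x)k$. If $A_\xi(k)\neq0$, then $g(\xi)=g(x)$ as well as $f(\xi)=f(x)$. Since $X^\ell\in K(f,g)$, this gives $\xi^\ell=x^\ell$. Now use an absolute value for which $|x|<1$. All such $\xi$ then satisfy $|\xi|<1$, and so $k=0$ by~\eqref{bounded}.
\end{proof}

\begin{corollary}\label{sharp}
For every nonzero commutative unital ring $K$, at least one of $L_K(E_2)$ and $L_K(E_3)$ has commutator width exactly $2$.
\end{corollary}

\begin{proof}
Let $F$ be a quotient of $K$ that is a field, and choose $n\in\{2,3\}$ that is nonzero in $F$. In $L_K(E_n)$ we have $nw=[c^*,c]-\sum_i[e_i,e_i^*]$. The image of $nw$ in $L_F(E_n)$ has rank $1$ and nonzero trace, so it is not a commutator, by Theorem~\ref{rankthm}. Hence the width is at least $2$, and it is at most $2$ by Theorem~\ref{two}.
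\end{proof}

Since $w=e_1^*[e_1,w]$, the element $w$ is zero in every quotient in which it is central. So for general graphs, even in characteristic zero, it is not enough to exclude the elements that become nonzero scalars in a quotient.

\section{Simple Algebras}

We end by determining the single commutators in simple Leavitt path algebras. In this section $K$ is a field and modules are right modules. We first need a two-commutator result with control over minimal polynomials.

\begin{lemma}\label{algebraic}
Let $S$ be a unital $K$-algebra with $S\cong S^2$ as $S$-modules, and let $z\in[S,S]$. Then $z\in[a_1,S]+[a_2,S]$ for some $a_1,a_2\in[S,S]$ that are annihilated by polynomials $\phi_1,\phi_2$, respectively, such that $\phi_1,\phi_2,X$ are pairwise coprime.
\end{lemma}

\begin{proof}
For each $N\geq 1$ there are $w_1,\dots,w_N,w_1',\dots,w_N'\in S$ with $w_i'w_i=1$, $w_i'w_j=0$ for $i\neq j$, and $\sum_iw_iw_i'=1$. The map $y\mapsto(w_i'yw_j)$ is an isomorphism $S\cong\M_N(S)$. Taking $N=2$ gives $1=[w_1',w_1]+[w_2',w_2]$, and so $K\subseteq[S,S]$.

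Choose distinct monic irreducible polynomials $\psi_1,\psi_2$, other than $X$ and $X-1$. Using companion matrices and the isomorphisms above, we find $\alpha,\beta\in S$ with $\psi_1(\alpha)=0=\psi_2(\beta)$. These matrices have scalar traces, so $\alpha,\beta\in[S,S]$.

Suppose that $z$ is a sum of $\ell$ commutators. Choose $M$ with $M^2\geq\ell+2M+1$, put $N=2M+1$, and identify $S$ with $\M_N(S)$. The trace of $z$ is $\sum_iw_i'zw_i=z+\sum_i[w_i',zw_i]$, a sum of at most $M^2$ commutators. Write it as $\sum[x_{ij},y_{ij}]$, where $2\leq i\leq M+1<j\leq N$, and put
$$a_2=\alpha E_{11}+\beta\sum_{i=2}^NE_{ii}+\sum x_{ij}E_{ij}.$$
Then $\tr[a_2,\sum y_{ij}E_{ji}]=\tr z$. The lower right $2M\times2M$ block of $a_2$ is block triangular with both diagonal blocks annihilated by $\psi_2$, so it is annihilated by $\psi_2^2$. By Lemma~\ref{sylvester}, $b=a_2$ satisfies the hypothesis of Lemma~\ref{staircase}. Hence $z\in[J,S]+[a_2,S]$.

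Take $a_1=1+J$, $\phi_1=(X-1)^N$, and $\phi_2=\psi_1\psi_2^2$. Both $a_1$ and $a_2$ are sums of commutators, since their traces are.
\end{proof}

The three conjugations in the next proof are those used for $C^*$-algebras in~\cite[Lemmas 2.1 and 2.5]{CM}. Lemmas~\ref{sylvester} and~\ref{algebraic} take the place of the analytic arguments there.

\begin{proposition}\label{single}
Let $R$ be a unital $K$-algebra, and let $z\in[R,R]$. Suppose that $xy=0$ and $xzy=1$ for some $x,y\in R$. Then $z=[a,b]$ for some $a,b\in[R,R]$.
\end{proposition}

\begin{proof}
We identify $R$ with $\End(R_R)$. Since
$$\begin{pmatrix}xz\\x\end{pmatrix}\begin{pmatrix}y&zy\end{pmatrix}=\begin{pmatrix}1&xz^2y\\0&1\end{pmatrix}$$
is invertible, the map $(y\ \ zy):R^2\to R$ is split injective. Thus $R=yR\oplus zyR\oplus D$ for some $D$, where $yR\cong R$ and $z$ is injective on $yR$. Let $Q=R\oplus D$. Then $R\oplus Q\cong R$, and so $Q\oplus Q\cong R\oplus D=Q$.

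Write $yR=Q_1\oplus R_1$, with $Q_1\cong Q$ and $R_1\cong R$. Put $Q_2=zQ_1$ and $C=R_1\oplus zR_1\oplus D\cong R$. Then $R=Q_1\oplus Q_2\oplus C$. Identify $Q_1$ with $Q$, and $Q_2$ with $Q_1$ by means of $z$. Then $z$ becomes a $3\times3$ matrix $(z_{ij})$ with first column $(0,1,0)^{\mathrm T}$. As $C$ is isomorphic to a summand of $Q$, there are maps $\iota:C\to Q$ and $\pi:Q\to C$ with $\pi\iota=1_C$.

We are free to replace $z$ by a conjugate $uzu^{-1}$. Taking $u=1+tE_{13}$ preserves the first column and $z_{33}$, and replaces $z_{23}$ by $z_{23}-t$. So we may assume that $z_{23}=-\iota z_{33}$. Next take $u=1+\pi E_{32}$. This preserves $z_{11}=0$ and $z_{21}=1$, and replaces $z_{33}$ by $z_{33}+\pi z_{23}=0$.

Let $S=\End(Q)$, so that $S\cong S^2$ as $S$-modules. Using $\iota$ and $\pi$, embed $R$ as a corner of $\M_3(S)$. The trace of $z$ is now $z_{22}$, and hence $z_{22}\in[S,S]$. Write $z_{22}=[a_1,y_1]+[a_2,y_2]$ as in Lemma~\ref{algebraic}. A last conjugation, by $u=1+[a_1,y_1]E_{12}$, turns the diagonal of $z$ into $([a_1,y_1],[a_2,y_2],0)$. By Lemma~\ref{sylvester}, $z=[a,b]$ for some $b\in R$, where $a=\mathrm{diag}(a_1,a_2,0)\in[R,R]$.

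Finally, since $C\cong R$, there are $w,w'\in R$ such that $w'w=1$ and $ww'$ is the projection onto $C$. Then $aw=0=w'a$. So we may replace $b$ by $b-wbw'=[bw',w]$.
\end{proof}

A simple ring is \emph{purely infinite} if each nonzero right ideal contains an idempotent that is equivalent to a proper subidempotent of itself. We use three facts from~\cite[Sections 1 and 2]{AGP}. Nonzero corners of a purely infinite simple ring are purely infinite simple. If $R$ is unital and purely infinite simple, then for each nonzero $t\in R$ there are $x,y\in R$ with $xty=1$. For such an $R$, the map $P\mapsto[P]$ is a bijection from the isomorphism classes of nonzero finitely generated projective modules onto $K_0(R)$.

\begin{theorem}\label{pis}
Let $R$ be a unital purely infinite simple ring. Then every noncentral element of $[R,R]$ is a commutator of two elements of $[R,R]$.
\end{theorem}

\begin{proof}
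The center of $R$ is a field, which we take as $K$. Let $e\neq0,1$ be an idempotent. By simplicity, $eR(1-e)$ and $(1-e)Re$ generate $R$, and their elements are differences of idempotents. So a noncentral $z\in[R,R]$ fails to commute with some idempotent $f$. Replacing $f$ by $1-f$ if necessary, we have $(1-f)zf\neq0$. Choose $x_0,y_0$ with $x_0(1-f)zfy_0=1$, and apply Proposition~\ref{single} with $x=x_0(1-f)$ and $y=fy_0$.
\end{proof}

\begin{theorem}\label{simple}
Let $K$ be a field, and let $E$ be a graph such that $L=L_K(E)$ is simple. Then $z\in[L,L]$ fails to be a commutator if and only if $K$ has characteristic $0$, $E^0$ is finite, and $z$ is a nonzero scalar multiple of $1$.

Consequently, $L$ has commutator width $2$ if $K$ has characteristic $0$, $E^0$ is finite, and $(1,\dots,1)\in\mathrm{span}_K\{B_v\mid v\in E^0\}$. In all other cases its width is at most $1$.
\end{theorem}

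\begin{proof}
In characteristic $0$, the equation $[a,b]=1$ has no solution in a unital Steinberg algebra, and in particular none in a unital Leavitt path algebra~\cite[Theorem 3.5]{BHN}. So the listed elements are not commutators. Let $z\neq0$ be any other element of $[L,L]$. Either $E$ is acyclic or $L$ is purely infinite simple~\cite[Section 3.1]{AAS}. By Corollary~\ref{noexit}, we may assume the latter.

Suppose that $E^0$ is infinite. Choose a finite sum of distinct vertices $e$ such that $z\in[eLe,eLe]$ and $zv=0$ for one of the summands $v$. Then $z$ is a nonzero nonunit in the simple ring $eLe$, and hence is not central there. So Theorem~\ref{pis} applies to $eLe$.

Suppose now that $E^0$ is finite. By Theorem~\ref{pis}, we may assume that $z$ lies in the center $Z$ of $L$. Simplicity of a Leavitt path algebra does not depend on the field~\cite[Theorem 2.9.1]{AAS}, so $Z\otimes_KL\cong L_Z(E)$ is simple. The multiplication map $Z\otimes_KL\to L$ is therefore injective, which forces $Z=K$. Thus $z$ is a nonzero scalar, $1\in[L,L]$, and $K$ has characteristic $p>0$.

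By~\cite[Theorem 14]{AM}, $1\in[L,L]$ if and only if $(1,\dots,1)\in\mathrm{span}_K\{B_v\mid v\in E^0\}$. As these vectors have integer entries, $(1,\dots,1)$ is congruent modulo $p$ to an integer combination of the $B_v$. The homomorphism $\Z^{(E^0)}\to K_0(L)$ given by $\epsilon_v\mapsto[vL]$ kills each $B_v$, by (CK1) and (CK2). Hence $[L]\in pK_0(L)$, and so $L\cong P^p$ for some projective module $P$. Then $L\cong\M_p(\End(P))$ contains a unital copy of $\M_p(K)$. In that copy $z$ has trace zero, so it is a commutator, by~\cite{AlM}.

The statement about the width now follows from Theorem~\ref{two} and the criterion just quoted for $1\in[L,L]$.
\end{proof}

The proof gives slightly more. If $L$ is purely infinite simple and $[L,L]$ contains no nonzero scalar, then every element of the Lie algebra $[L,L]$ is a bracket of two elements of $[L,L]$ itself. This applies to the simple Lie algebras obtained in~\cite{AM} from purely infinite simple Leavitt path algebras.

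\end{document}
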